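# Initial-boundary value problems for non-elliptic Schrödinger equations in the quadrant: the copositivity criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Analyticity approach of Degasperis, Manakov and Santini, unknown boundary values are fixed by requiring the Fourier transform of the solution to be analytic. They showed that this solves the Schrödinger equation in the $n$-dimensional quadrant. We study the Dirichlet problem in the quadrant for $u_t=i\nabla\cdot A\nabla u+f$, where the real symmetric matrix $A$ need be neither diagonal nor definite. For Lorentzian $A$ we prove, in every dimension, that the problem is well-posed in $L^2$ if the two principal blocks selected by the signs of the diagonal are, up to sign, strictly copositive. If the diagonal has one sign, or no principal minor vanishes, the condition is also necessary: when it fails, every point of the analyticity half-plane is an eigenvalue of infinite multiplicity. In every ultrahyperbolic signature the condition ceases to be sufficient.

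## 1 Introduction

Consider the Initial-Boundary Value (IBV) problem

$$
u_t-i\sum_{j,l=1}^n a_{jl}\,\partial_j\partial_l u=f,\qquad u(x,0)=u_0(x),\qquad x\in V=(0,\infty)^n,\quad t>0, \tag{1}
$$

with Dirichlet data on $\partial V$. We assume that $n\ge2$, that $A=(a_{jl})$ is real, symmetric and nonsingular, and that the faces are non-characteristic: $a_{jj}\neq0$. The Fourier transform of the solution contains $n$ unknown Boundary Values (BVs), the conormal derivatives on the faces.

The Analyticity approach of Degasperis, Manakov and Santini [1], which builds on Fokas' global relation [2], determines such BVs from the analyticity of the transforms. In [1] it is used to classify well-posed problems of second and third order in one space dimension, and to solve (1) for $A=I$. The latter solution relies on the parity symmetries $k_j\to-k_j$, which mixed derivatives destroy. Those authors also point out, in their one-dimensional analysis, that they have no general argument keeping the spectrum out of the analyticity domain.

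One-dimensional problems of arbitrary order have since been treated by Pelloni [3] and Smith [4]. In more dimensions there are results on half-spaces [5, 6], including equations with mixed derivatives [7]. Mantzavinos and Özsarı [8] treat $A=I$ in the quarter-plane with rough data. Problem (1) is classical when $A$ is diagonal (by the sine transform) or definite (by elliptic theory). We know of no earlier criterion for the remaining matrices, for which the variables do not separate and the conserved energy controls no norm.

A symmetric matrix $B$ is **copositive** if $k\cdot Bk\ge0$ for every $k$ with nonnegative entries, and **strictly copositive** if equality then forces $k=0$. Let $A_\pm$ be the principal block of $A$ on $I_\pm=\{j:\pm a_{jj}>0\}$. Our criterion is

$$
A_+\ \text{ and }\ -A_-\ \text{ are strictly copositive}, \tag{C}
$$

an empty block imposing no condition. We call $A$ **Lorentzian** if $A$ or $-A$ has exactly one negative eigenvalue. For $n\le3$ every indefinite $A$ is Lorentzian. We prove the following.

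i) If $A$ is definite or Lorentzian and satisfies (C), the analyticity constraints determine the solution and (1) is well-posed (Theorem 1).

ii) Suppose that the $a_{jj}$ all have one sign, or that no principal minor of $A$ vanishes. If (C) fails, then (1) is ill-posed, whatever the signature, and the spectrum fills the analyticity domain (Theorem 2).

iii) In every signature which is neither definite nor Lorentzian, some matrix satisfying (C) gives an ill-posed problem (Theorem 3).

The question turns out to be one of essential self-adjointness. For wave operators on manifolds without boundary this is studied in [9, 10], and Kreith [11] built self-adjoint realizations of the string operator in a plane trapezoid from a Green's function. We borrow three devices: Lions' penalization for moving domains [12], the separated solutions of quantum cosmological billiards [13], and the transformation which freezes a uniformly expanding quantum well [14].

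In §2 we reformulate the analyticity constraints. §3 is devoted to the well-posed problems and §4 to the ill-posed ones. §5 contains examples and the cases left open.

## 2 The Analyticity approach in the quadrant

### 2.1 Solutions and admissible transforms

Put $Q(k)=k\cdot Ak$ and $P=Q(-i\nabla)$, so that (1) reads $u_t+iPu=f$. Scalar products are those of $L^2$, linear in the first argument. Constant Jacobians of linear changes of variables are omitted. We use the spaces

$$
\mathcal T=\{x_1\cdots x_n\,\psi|_V:\ \psi\in C_c^\infty(\mathbb R^n)\},\qquad
\mathcal E=\mathcal E(A)=\{w\in H^1_0(V):\ Pw\in L^2(V)\},
$$

the second with the Hilbert norm $(\|w\|_{H^1}^2+\|Pw\|^2)^{1/2}$.

Odd reflection and mollification show that $\mathcal T$ is dense in $H^2\cap H^1_0(V)$. Smooth cutoffs act boundedly on $\mathcal E$, and compactly supported elements are dense in it. For an open convex set, $H^1_0$ consists of the $H^1$ functions on the whole space which vanish outside the set. Green's formula gives

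$$
(Pw,w')=(w,Pw'),\qquad w,w'\in\mathcal E. \tag{2}
$$

Dirichlet data which are traces of a function in $C^1_tL^2\cap C_tH^2$ are removed by subtraction, so we take them to be zero.

**Definition of well-posedness.** A solution is a function $u\in C([0,\infty);L^2(V))$ with $u(0)=u_0$ and
$$\tfrac{d}{dt}(u,\varphi)+i(u,P\varphi)=(f,\varphi)\qquad\text{for all }\varphi\in\mathcal T.$$
The problem is **well-posed** if there is exactly one solution for each $u_0\in L^2(V)$ and $f\in L^1_{loc}([0,\infty);L^2(V))$.

For smooth $u$ this identity is equivalent to the PDE together with $u|_{\partial V}=0$.

Let $\mathcal I$ be the open lower half-plane. A function on $\mathcal I^n$ is **admissible** if it has the form $\hat u(k)=\int_Ve^{-ik\cdot x}u\,dx$ with $u\in L^2(V)$. By the Paley–Wiener theorem, these are the analytic functions of Hardy class.

### 2.2 The Dirichlet problem in Fourier space

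We transform (1) in $x$ and $t$, as in [1]. At a fixed $q\in\mathcal I$, with $h=-i\,(u_0+\int_0^\infty e^{-iqt}f\,dt)$, we obtain

$$
\hat u(k)=\frac{\hat h(k)-\sum_{j=1}^n\hat v_j(k)}{q+Q(k)},\qquad k\in\mathcal I^n. \tag{3}
$$

Here $\hat v_j$, the transform of the unknown BV $(A\nabla u)_j|_{x_j=0}$, is analytic and independent of $k_j$.

The **Analyticity Constraints** (ACs) require functions $\hat v_j$ with these two properties to be chosen so that (3) is admissible. In particular the numerator must vanish where $q+Q(k)=0$, which is the zero residue condition of [1]. We say that the ACs are uniquely solvable if they determine exactly one $\hat u$, or equivalently exactly one sum $\sum_j\hat v_j$.

### 2.3 The analyticity constraints and the deficiency index

Let $P_0$ be $P$ with domain $\mathcal T$. It is symmetric and commutes with complex conjugation. By von Neumann's theory [15, §X.1], it has a self-adjoint extension $\tilde P$, and

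$$d=\dim\ker(P_0^*+q)$$

is the same for all nonreal $q$. Moreover $D(P_0^*)/D(\overline{P_0})$ has dimension $2d$.

**Proposition 1 (the reduction).** *Let $u,h\in L^2(V)$. Then (3) holds for some $\hat v_j$ iff $(P_0^*+q)u=h$. The well-posedness of (1) and the unique solvability of the ACs are both equivalent to $d=0$.*

*Proof.* An analytic function $F$ on $\mathcal I^n$ is a sum of analytic functions, each independent of one variable, iff $\partial_{k_1}\cdots\partial_{k_n}F=0$. For the "if" part, integrate this derivative over a product of segments.

Extend $u$ and $h$ by zero. Then $F=(q+Q)\hat u-\hat h$ is the transform of the distribution $(P+q)u-h$, and the condition becomes $x_1\cdots x_n[(P+q)u-h]=0$. This says precisely that $(P_0^*+q)u=h$.

The resolvent of $\tilde P$ always solves the ACs, and its unitary group always solves (1). So the ACs are uniquely solvable iff $d=0$.

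If $d=0$ and $u$ solves (1) with zero data, then $U=\int_0^tu$ satisfies $U'=-i\tilde PU$ and $U(0)=0$, whence $u=0$. If $d>0$, take $0\ne\psi\in\ker(P_0^*+q)$ with $q\in\mathcal I$. Then $e^{iqt}\psi$ and $e^{-it\tilde P}\psi$ are different solutions with the same data. ∎

### 2.4 General remarks

**Remark 1. Construction of the solution.** Let $d=0$, so that $(P+\bar q)\mathcal T$ is dense in $L^2(V)$. Choose $\varphi_m\in\mathcal T$ by the Gram–Schmidt process so that the $(P+\bar q)\varphi_m$ form an orthonormal basis. The solution of (3) is then $u=\sum_m(h,\varphi_m)(P+\bar q)\varphi_m$, which contains known data only.

**Remark 2. The meaning of ill-posedness.** If $d>0$, different self-adjoint extensions give different norm-conserving evolutions. Requiring more regularity destroys existence instead. Indeed, let $P_0^*\psi=-i\psi$ with $\psi\neq0$. A global solution in $C^1_tL^2\cap C_t(H^2\cap H^1_0)$ with $f=0$ has constant norm and satisfies $(u(t),\psi)=e^t(u_0,\psi)$. It can therefore exist only if $u_0\perp\psi$.

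**Remark 3. The flux test.** On $D(P_0^*)$ put
$$\Gamma(u,u')=(P_0^*u,u')-(u,P_0^*u').$$
This form vanishes when either argument lies in $D(\overline{P_0})$. Hence one function with $\Gamma(u,u)\ne0$ gives $d>0$. Infinitely many such functions, mutually $\Gamma$-orthogonal, give $d=\infty$.

## 3 The well-posed problems

Replacing $A$ by $-A$ changes neither (C) nor $d$. In §§3.1–3.2 we assume that $A$ has one negative and $n-1$ positive eigenvalues and satisfies (C). Then $P$ is a wave operator, and one *space* direction can serve as an auxiliary time. We shall see that (C) permits energy estimates in both directions of this time.

### 3.1 The geometry of the criterion

Choose linear coordinates $(s,y)\in\mathbb R\times\mathbb R^{n-1}$ with $P=\partial_s^2-\Delta_y$. If $k\cdot x=\alpha s+\beta\cdot y$, then $Q(k)=|\beta|^2-\alpha^2$.

By (C), the convex hull of the linear forms $x_j$, $j\in I_-$, lies in $\{|\beta|<|\alpha|\}$. So $\alpha$ has one sign on it, which we take to be positive. Therefore

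$$\{x_j>0,\ j\in I_-\}=\{s>g(y)\},$$

where $g$ is piecewise linear, $g(0)=0$, and $g$ has Lipschitz constant less than $1$. If $I_-$ is empty we simply define $g=0$. We put $\theta=s-g(y)$.

The convex hull of the forms $x_j$, $j\in I_+$, misses both closed convex cones $\{\mp\alpha\ge|\beta|\}$. Separation gives vectors $(\tau,\eta)$ with $\pm\tau\ge|\eta|$ on which all these forms are positive. After a small perturbation and a normalization we obtain two vector fields

$$
Y_\pm=\pm\partial_s+\eta_\pm\cdot\nabla_y,\qquad |\eta_\pm|<1,\qquad Y_\pm x_j>0\quad(j\in I_+). \tag{4}
$$

### 3.2 The auxiliary wave equation

Let $\Omega=\{x_j>0,\ j\in I_+\}$, with $\Omega=\mathbb R^n$ if $I_+$ is empty. Let $\Omega_c=\{y:(g(y)+c,y)\in\Omega\}$.

On a slab $Z=\{a<\theta<b\}$, let $X$ be the space of $H^1(Z)$ functions vanishing outside $\Omega$. The traces $\phi_a,\phi_b$ of $\phi\in X$ are functions of $y$ vanishing outside $\Omega_a,\Omega_b$. Put

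$$B(w,\phi)=\int_Z(\nabla_yw\cdot\nabla_y\bar\phi-w_s\bar\phi_s).$$

We call $w\in X$ an **energy solution**, with source $F\in L^2(Z\cap\Omega)$ and momenta $p_a\in L^2(\Omega_a)$, $p_b\in L^2(\Omega_b)$, if

$$
B(w,\phi)=(F,\phi)+(p_a,\phi_a)-(p_b,\phi_b)\qquad\text{for all }\phi\in X. \tag{5}
$$

For smooth $w$ this means $Pw=F$ in $Z\cap\Omega$ and $p=w_s+\nabla g\cdot\nabla_yw$ at the two ends.

**Proposition 2 (the two-sided Cauchy problem).** *Let $c$ be either $a$ or $b$. Given $F$, $h\in H^1_0(\Omega_c)$ and $p\in L^2(\Omega_c)$, there is a unique energy solution with $w_c=h$ and $p_c=p$. The $H^1$ norms of $w,w_a,w_b$ and the $L^2$ norms of $p_a,p_b$ are at most $C(\|F\|+\|h\|_{H^1}+\|p\|)$. If the data are smooth, compactly supported and zero near a point of $\{\theta=c\}$, then $w$ vanishes near that point.*

*Proof.* We treat $c=a$. The other case is symmetric, with $Y_-$ in place of $Y_+$.

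Take first $F\in C_c^\infty(Z\cap\Omega)$ and $h,p\in C_c^\infty(\Omega_a)$. Let $g_M$ be a mollification of $g$ at scale $1/M$. Let $W=\sum_{j\in I_+}\gamma(x_j)$, where $\gamma\ge0$ is smooth, bounded, nonincreasing, and positive exactly on $(-\infty,0)$. Following [12], solve the smooth Cauchy problem

$$Pw+MWw=F\ \text{ in }\mathbb R^n,\qquad w=h,\quad w_s+\nabla g_M\cdot\nabla_yw=p\ \text{ on }s=g_M+a.$$

With $L=|w_s|^2-|\nabla_yw|^2-MW|w|^2$, we have

$$
\partial_s\big[2\operatorname{Re}(w_sY_+\bar w)-L\big]-\nabla_y\cdot\big[2\operatorname{Re}(\nabla_yw\,Y_+\bar w)+\eta_+L\big]
=2\operatorname{Re}(FY_+\bar w)+M(Y_+W)|w|^2 .
$$

The last term is nonpositive by (4). Both $|\eta_+|$ and $|\nabla g_M|$ are bounded by a constant less than $1$. Hence the flux of this current through $s=g_M+\text{const}$ is comparable, uniformly in $M$, to

$$\int(|w_s|^2+|\nabla_yw|^2+MW|w|^2)\,dy.$$

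For large $M$ we have $Wh=0$ on the initial surface. Gronwall's lemma then bounds this integral in terms of the data, and integrating $w_s$ bounds the $L^2$ norm.

Use $(s-g_M(y),y)$ as variables, and take weak limits of the solutions, traces and momenta along a subsequence. Since $\int W|w|^2=O(1/M)$, the limit belongs to $X$. The coefficients of $B$ in these variables are polynomials in $\nabla g_M$, so they converge boundedly almost everywhere. Thus (5) holds for every $\phi\in X$ whose support is a compact subset of $\Omega$.

Such $\phi$ are dense in $X$. To see this, split $\phi$ into a part vanishing near $\theta=b$ and a part vanishing near $\theta=a$. Translate these parts by $\varepsilon Y_-$ and $\varepsilon Y_+$ respectively, and cut off at infinity.

The estimates pass to the limit. So does the last assertion of the proposition, because the propagation speed is independent of $M$.

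For uniqueness we prove slightly more:

$$
e\in X,\quad e_b=0,\quad B(e,\phi)=0\ \text{ whenever }\phi\in X,\ \phi_a=0\qquad\Longrightarrow\qquad e=0. \tag{6}
$$

Take for $\phi$ a solution with zero data at $a$ and arbitrary source $F\in C_c^\infty(Z\cap\Omega)$. Then (5) gives $0=B(\phi,e)=(F,e)$, so $e=0$. The same holds with $a$ and $b$ exchanged. The solution is therefore unique and linear in the data, and general data are reached by density. ∎

We record a consequence. Let $Z\cap\Omega\subset V$, and let $w\in\mathcal E$ have compact support in $\{\theta<b\}$. Then $B(w,\phi)=(Pw,\phi)$ whenever $\phi_a=0$. By (6), **$w$ coincides in $Z$ with the energy solution having source $Pw$ and zero data at $b$**. The symmetric statement holds at $a$.

### 3.3 The edges and the vertex

**Proposition 3 (density).** *Let $A$ be a real symmetric matrix, possibly singular, with nonzero diagonal entries and at most one nonpositive eigenvalue (counted with multiplicity). If $A$ satisfies (C), then $\mathcal T$ is dense in $\mathcal E(A)$.*

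*Proof.* The hypotheses pass to principal submatrices, so we use induction on $n$. For $n=1$ we have $\mathcal E=H^2\cap H^1_0$.

*Elements vanishing near the origin.* By a cutoff and a partition of unity, we may suppose that $w\in\mathcal E$ has compact support in one half-space, say $\{x_n>0\}$. Mollify it in $x_n$. Let $A'$ and $P'$ be obtained by deleting the index $n$. Since

$$P'w=Pw+2\sum_{j<n}a_{jn}\partial_j\partial_nw+a_{nn}\partial_n^2w,$$

we now have $w\in C_c^\infty((0,\infty);\mathcal E(A'))$.

By induction, $\mathcal E(A')$ has an orthonormal basis of test functions. The partial sums of the expansion of $w$ lie in $\mathcal T$. They converge in $H^2((0,\infty);\mathcal E(A'))$, hence in $\mathcal E(A)$.

It remains to treat $w$ supported near the origin. It suffices to approximate it by elements vanishing near the origin, or to show that $w\in H^2$.

*Positive definite $A$.* On a bounded convex open set, an $H^1_0$ function with Laplacian in $L^2$ belongs to $H^2$ [16, Theorem 3.2.1.2]. A linear change of variables gives $w\in H^2$.

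*Lorentzian $A$.* Let $\chi\in C_c^\infty(\{|\theta|<1\})$ equal $1$ on the support of $w$.

If $I_-\ne\emptyset$, then by §3.2 $w$ is an energy solution on $0<\theta<1$, with data $(0,p)$ at $\theta=0$. Approximate $p$ and $Pw$ by smooth compactly supported data vanishing near the origin. The corresponding solutions $w_\varepsilon$ vanish near the origin, and $\chi w_\varepsilon\to w$ in $\mathcal E$.

If $I_-=\emptyset$, then $w$ is an energy solution on both $-1<\theta<0$ and $0<\theta<1$. Adding the two identities (5) for $\phi\in C_c^\infty(V)$ shows that the momenta at $\theta=0$ agree. The trace $w_0$ lies in $H^1$ and vanishes outside the convex set $\Omega_0$, so $w_0\in H^1_0(\Omega_0)$.

Approximate the trace, momentum and source as before, and solve in both directions from $\theta=0$. The two halves have equal traces and momenta, so they join into a solution $w_\varepsilon$ across $\theta=0$. Again $w_\varepsilon$ vanishes near the origin and $\chi w_\varepsilon\to w$.

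*Singular $A$.* Now $A\ge0$ and $\ker A=\mathbb R\omega$. By (C), $\omega$ has entries of both signs. Choose coordinates $(r,y)$ with $r=\omega\cdot x$, with the vector $\partial_r$ in $V$, and with $P=-\Delta_y$. The slices $V_r$ of $V$ increase with $r$, and $V_0$ is a nonempty convex cone.

For $\delta>0$, the function $w(r)-w(r-\delta)$, multiplied by any cutoff in $r$, lies in $H^1_0(V)$. Testing $F=Pw$ against it gives, for almost every $r$,

$$\|\nabla_yw(r)\|^2-\|\nabla_yw(r-\delta)\|^2\le2\|F(r)\|\,\|w(r)-w(r-\delta)\|.$$

Integration over $r<0$ yields $\int_{-\delta}^0\|\nabla_yw\|^2dr\le2\delta\|F\|\|\partial_rw\|$. The averages $\delta^{-1}\int_{-\delta}^0w\,dr$ are thus bounded in $H^1_0(V_0)$. Hence the trace $h=w(0)$ belongs to $H^1_0(V_0)$.

Take $\kappa\in C_c^\infty(V_0)$ with integral $1$ and vanishing first moments, and put $\kappa_\varepsilon=\varepsilon^{1-n}\kappa(\cdot/\varepsilon)$. Define

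$$w'(r)=\chi(r)\,\kappa_{\sqrt{|r|}}*h,$$

where $\chi$ is a cutoff equal to $1$ near $0$. Since $\nabla\hat\kappa(0)=0$, scaling gives

$$\int_{\mathbb R}\Big(|\partial_r\hat\kappa(\sqrt{|r|}\,\xi)|^2+|\xi|^4|\hat\kappa(\sqrt{|r|}\,\xi)|^2\Big)dr\le C|\xi|^2 .$$

So $w'\in H^1(\mathbb R^n)$ and $Pw'\in L^2(\mathbb R^n)$. On the support of $w'$ we have $x_j\ge c\sqrt{|r|}-C|r|\ge0$, provided $\chi$ has small support. Therefore $w'\in\mathcal E$. It is the limit in $\mathcal E$ of its translates by $\varepsilon(1,\dots,1)$, which vanish near the origin.

Finally, $w-w'$ has zero trace at $r=0$, so $(w-w')/r\in L^2$ by Hardy's inequality. Since $P$ commutes with functions of $r$, we get $(1-\chi(r/\varepsilon))(w-w')\to w-w'$ in $\mathcal E$. ∎

### 3.4 The scaling argument

If $A$ is definite, $P$ is self-adjoint on $\mathcal E$, and Proposition 3 gives $d=0$. In the Lorentzian case we first construct a *symmetric* local inverse of $P$.

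Take $b=1$, with $a=0$ if $I_-\ne\emptyset$ and $a=-1$ otherwise. In both cases $Z\cap\Omega=V\cap\{|\theta|<1\}$. Let $w_F$ be the energy solution with source $F$ and zero data at $b$, and let $p_F$ be its momentum at $a$. Let $GF$ be the energy solution with source $F$ and data $(0,p_F)$ at $a$. Three applications of (5) give

$$(GF,F')=B(GF,w_{F'})=(F,w_{F'})+(p_F,(w_{F'})_a)=B(w_F,w_{F'}).$$

The last expression is Hermitian, so $G$ is symmetric.

Let $\chi\in C_c^\infty(\{|\theta|<1\})$ be real and equal to $1$ for $|x|<\delta$. Then $K=\chi G\chi$ is bounded and self-adjoint on $L^2(V)$, and maps $L^2(V)$ boundedly into $\mathcal E$. For every $h$ we have $PKh=h$ on $V\cap\{|x|<\delta\}$.

The dilations $(D_Rh)(x)=R^{-n/2}h(x/R)$ are unitary on $L^2(V)$. Put $K_R=R^2D_RKD_R^{-1}$. Then $PK_R=D_R(PK)D_R^{-1}$ has norm independent of $R$, and $PK_Rh=h$ on $V\cap\{|x|<\delta R\}$. Hence $PK_Rh\to h$ weakly as $R\to\infty$.

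Let now $u\in D(P_0^*)$ and $h=P_0^*u$. By Proposition 3, $K_Rh\in D(\overline{P_0})$, so

$$(h,K_Rh)=(u,PK_Rh)\longrightarrow(u,P_0^*u).$$

The left side is real. Thus $P_0^*$ has no nonreal eigenvalue, and $d=0$. We conclude:

**Theorem 1.** *If $A$ is definite or Lorentzian and satisfies (C), then the ACs are uniquely solvable for every $q\in\mathcal I$ and the Dirichlet problem (1) is well-posed. Its evolution is unitary, and $\|u(t)\|\le\|u_0\|+\int_0^t\|f\|\,dt'$.*

## 4 The ill-posed problems

The signature of $A$ is now arbitrary. In §§4.1–4.2 we construct functions which are singular on an edge $\{x_j=0,\ j\in S\}$, with $m=|S|\ge2$. Below, $\chi$ is a real cutoff in one variable, equal to $1$ near $0$ and with small support.

Let $\ell$ be a linear form with $x_j\le C\ell$ on $V$ for $j\in S$. We shall use the implication

$$
u,\ Pu\in L^2(V),\quad (1-\chi(\ell/\varepsilon))u\in\mathcal E\ \text{ for all }\varepsilon>0\qquad\Longrightarrow\qquad P_0^*u=Pu. \tag{7}
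$$

To prove it, take $\varphi\in\mathcal T$. Where $\ell=O(\varepsilon)$ we have $\varphi=O(\varepsilon^2)$ and $\nabla\varphi=O(\varepsilon)$. So $P[\chi(\ell/\varepsilon)\varphi]$ is uniformly bounded and tends to $0$ in $L^2$. Formula (2) applies to the rest of $\varphi$.

### 4.1 A corner inside the light cone

Suppose that $A_+$ is not copositive. Let $S\subset I_+$ be minimal such that the principal block $A_S$ is not copositive. On the standard simplex of $\mathbb R^S$, the form $Q$ is nonnegative on the boundary and has a negative minimum at an interior point $\omega$.

If $0\neq k\in\mathbb R^S$ and $\sum k_j=0$, then $Q(\omega+\tau k)=Q(\omega)+\tau^2Q(k)$. This line reaches the boundary, so $Q(k)>0$. Hence $A_S$ has one negative and $m-1$ positive eigenvalues. Moreover, the ellipsoid $\{Q<0,\ \sum k_j=1\}$ lies inside the simplex.

Choose coordinates $(s,y)$ spanning the forms $x_j$, $j\in S$, and coordinates $\zeta$ which are $Q$-orthogonal to them, so that

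$$P=\partial_s^2-\Delta_y+P'(\partial_\zeta).$$

By the last inclusion, we may orient $s$ so that every form $s+\eta\cdot y$ with $|\eta|<1$ is a positive combination of the $x_j$, $j\in S$. Thus the cone $\{x_j>0,\ j\in S\}$ lies in $|y|<s$.

Put $\rho=(s^2-|y|^2)^{1/2}$. The section $\Sigma$ of this cone by $\rho=1$ is a simplex in hyperbolic space $\mathbb H^{m-1}$, possibly with ideal vertices. It has finite volume; for $m=2$ it is a bounded interval because $a_{jj}\ne0$.

Write $s=\rho\cosh\beta$, so that $\beta$ is the hyperbolic distance from a base point. The inequalities of Sobolev and Hölder give

$$
\|v\|_{L^2(\beta>R)}\le\varepsilon_R\|v\|_{H^1}\quad\text{for }v\in H^1_0(\Sigma),\qquad\varepsilon_R\to0\ \text{ as }R\to\infty. \tag{8}
$$

The Dirichlet Laplacian of $\Sigma$ therefore has discrete spectrum.

Let $\phi$ be a real eigenfunction with eigenvalue $\lambda=(m-2)^2/4+\nu^2$, where $\nu>0$. For $e_M=e^{\min(\beta,M)}$, the eigenvalue equation gives $\|\nabla(e_M\phi)\|^2\le(\lambda+1)\|e_M\phi\|^2$. Together with (8), this bounds $e_M\phi$ in $H^1$ uniformly in $M$. Hence $e^\beta\phi\in H^1_0(\Sigma)$.

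We have
$$\partial_s^2-\Delta_y=\partial_\rho^2+(m-1)\rho^{-1}\partial_\rho-\rho^{-2}\Delta_{\mathbb H},$$
with volume element $\rho^{m-1}d\rho\,d\mathrm{vol}$. So this operator annihilates $U=\rho^{1-m/2+i\nu}\phi$, as in [13]. The function $U$ is square integrable on $s<1$, and

$$|\nabla_{s,y}U|\le Ce^{\beta}\rho^{-m/2}(|\phi|+|\nabla\phi|)$$

is square integrable on every slab $0<s_1<s<s_2$.

Take a point of the edge at which all $x_j$, $j\notin S$, are positive. Let $\psi(\zeta)$ be a real bump function supported near its $\zeta$-coordinate, omitted if $m=n$. Then $u=\chi(s)\psi(\zeta)U$ is supported away from the other faces, and (7) applies with $\ell=s$. For two such functions,

$$\Gamma(u,u')=\|\psi\|^2\int_0^\infty(\chi^2)'(s)\,J(s)\,ds,\qquad J(s)=\int(\overline{U'}\partial_sU-U\partial_s\overline{U'})\,dy .$$

By Green's formula $J$ is constant. It is also homogeneous of degree $i(\nu-\nu')$, so it vanishes when $\nu\ne\nu'$.

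For $u'=u$ we use $\operatorname{Im}(\bar U\partial_sU)=\nu\rho^{1-m}\cosh\beta\;\phi^2$ and integrate first in $\rho$. This gives

$$\Gamma(u,u)=-2i\nu\|\psi\|^2\|\phi\|^2\ne0 .$$

There are infinitely many values of $\nu$, so $d=\infty$ by Remark 3.

### 4.2 A null edge

Suppose that all $a_{jj}>0$ and that $A$ is copositive but not strictly so. Let $\omega\ne0$ have nonnegative entries and $Q(\omega)=0$, with minimal support $S$. Since $\omega$ minimizes $Q$ on the closed quadrant, $A\omega$ has nonnegative entries and vanishes on $S$. The simplex argument of §4.1 shows that $A_S\ge0$, with kernel $\mathbb R\omega$.

Put $r=\omega\cdot x$, and let $y_1,\dots,y_{m-1}$ be $Q$-orthonormal combinations of the $x_j$, $j\in S$. Since $A$ is nonsingular, we can complete these to coordinates $(r,y,v,\zeta)$ with

$$P=-\Delta_y-2\partial_r\partial_v+P'(\partial_\zeta).$$

The vector $\partial_v$ equals $A\omega$, so no $x_j$ decreases when $v$ increases. The conditions $x_j>0$, $j\in S$, become $r>0$ and $y/r\in\Sigma$, where $\Sigma$ is a bounded Euclidean simplex.

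We pass to the expanding-well variables $\eta=y/r$ and $z=v+|y|^2/2r$ (compare [14]). The volume element is $r^{m-1}dr\,d\eta\,dz$, and

$$\Delta_y+2\partial_r\partial_v=r^{-2}\Delta_\eta+2\partial_r\partial_z+(m-1)r^{-1}\partial_z .$$

Let $\phi$ be a Dirichlet eigenfunction of $\Sigma$ with eigenvalue $\lambda>0$. Let $(v_0,\zeta_0)$ be a point of the edge where the other $x_j$ are positive. Let $h\in C_c^\infty(v_0,\infty)$ have integral zero. The operator above annihilates

$$U=r^{(1-m)/2}\phi(\eta)\int_{\mathbb R}e^{i\sigma z}\,e^{i\lambda/(2\sigma r)}\,\hat h(\sigma)\,\frac{d\sigma}{2\pi}.$$

The factor $e^{i\lambda/(2\sigma r)}$ is unimodular for real $\sigma$, and is analytic and bounded for $\sigma\in\mathcal I$. By the Paley–Wiener theorem, $U=0$ for $z<v_0$.

So $u=\chi(r)\psi(\zeta)U$, with $\psi$ a real bump function near $\zeta_0$, is supported away from the other faces. Since $\hat h(0)=0$, it belongs to $H^1$ on $r>\varepsilon$, and (7) applies with $\ell=r$. For two profiles $h_1,h_2$, Plancherel's formula gives

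$$\Gamma(u_1,u_2)=2\|\psi\|^2\|\phi\|^2\,(h_1',h_2).$$

Take $h=(e^{iz}h_0)'$ with $h_0\ne0$ a real bump function. Then $(h',h)\ne0$, since $\int(\sigma+1)^3|\hat h_0(\sigma)|^2d\sigma>0$. Disjoint translates of $h$ give $d=\infty$.

We now collect the cases. If (C) fails we may assume, changing the sign of $A$, that $A_+$ is not strictly copositive. If $A_+$ is not copositive, §4.1 applies. Otherwise a zero $\omega$ as above satisfies $A_S\omega=0$, so a principal minor vanishes. If in addition the diagonal has one sign, the present construction applies. Therefore:

**Theorem 2.** *Suppose that all $a_{jj}$ have the same sign, or that no principal minor of $A$ vanishes. If (C) fails, the Dirichlet problem (1) is ill-posed. For every $q\in\mathcal I$, the ACs with zero data have an infinite-dimensional space of admissible solutions.*

### 4.3 The ultrahyperbolic equations

In the remaining signatures a wave may gain speed at each reflection and reach infinity in finite time. Consider

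$$A=\begin{pmatrix}2&-3&0&3\\-3&-2&3&0\\0&3&2&-3\\3&0&-3&-2\end{pmatrix}.$$

Here $A_\pm=\pm2I$, so (C) holds and the signature is $(2,2)$.

The involution $\sigma_jx=x-2x_jAe_j/a_{jj}$ fixes the $j$-th face and preserves both $P$ and volume. Put $\tau_m=\sigma_m\cdots\sigma_1$, with indices modulo $4$. If $Te_j=e_{j+1}$, then $\sigma_{j+1}=T\sigma_jT^{-1}$. Hence $\tau_m=T^mN^m$, where

$$Nx=T^{-1}\sigma_1x=(x_2+3x_1,\ x_3,\ x_4-3x_1,\ -x_1).$$

With $\xi_m=(N^mx)_1$ we get

$$
N^mx=(\xi_m,\ -\xi_{m-3}-3\xi_{m-2},\ -\xi_{m-2}-3\xi_{m-1},\ -\xi_{m-1}) \tag{9}
$$

and $\xi_{m+1}=3\xi_m-3\xi_{m-2}-\xi_{m-3}$. The characteristic polynomial is $(\mu^2-2\mu-1)(\mu^2-\mu-1)$. Thus

$$\xi_m=\sum_{i=1}^4c_i\mu_i^m,\qquad\mu_1=1+\sqrt2,\quad\mu_2=\tfrac{1+\sqrt5}2,\quad|\mu_3|,|\mu_4|<1,$$

where $c_1,\dots,c_4$ are linear coordinates on $\mathbb R^4$.

Let $\mathcal O=\{|c_1|,|c_2+1|,|c_3|,|c_4|<\varepsilon\}$ with $\varepsilon$ small, and let $\vartheta=\mu_1/\mu_2>1$. On $\mathcal O$, uniformly for $m\ge-3$,

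$$\xi_m/\mu_2^m=c_1\vartheta^m-1+O(\varepsilon).$$

So this sequence is negative for $-3\le m\le0$. It changes sign iff $c_1>0$, and $\xi_m\ge0$ implies $\xi_{m+1}>0$. By (9), the sets

$$\mathcal O_m=\mathcal O\cap\tau_m^{-1}V=\{x\in\mathcal O:\ \xi_{m-1}<0<\xi_m\},\qquad m\ge1,$$

tile $\mathcal O\cap\{c_1>0\}$. Their volumes are $O(\vartheta^{-m})$. The wall $\xi_m=0$ between $\mathcal O_m$ and $\mathcal O_{m+1}$ is mapped by $\tau_m$ into the face $x_{m+1}=0$. Finally, $|\tau_mx|\ge c\mu_2^m$ on $\mathcal O$, because $c_2(N^mx)=\mu_2^mc_2(x)$.

For $\varphi\in\mathcal T$, define $\tilde\varphi=(-1)^m\varphi\circ\tau_m$ on $\mathcal O_m$, and $\tilde\varphi=0$ for $c_1\le0$. This function is an odd reflection across each wall, and it vanishes on $\mathcal O_m$ for large $m$. So it is $C^1$ and piecewise smooth in $\mathcal O$.

For $U\in C_c^\infty(\mathcal O)$ put

$$\Phi U=\sum_{m\ge1}(-1)^m\,U\circ\tau_m^{-1}\big|_V .$$

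The $m$-th term has norm at most $C\vartheta^{-m/2}\|U\|_\infty$. Integration by parts in $\mathcal O$ gives

$$(\Phi U,P\varphi)=\int_{\mathcal O}U\,\overline{P\tilde\varphi}=\int_{\mathcal O}PU\,\overline{\tilde\varphi}=(\Phi PU,\varphi).$$

Hence $P_0^*\Phi U=\Phi PU$.

Take $U=e^{i\lambda k\cdot x}\psi$, with $\psi\in C_c^\infty(\mathcal O)$ real and not identically zero on $c_1=0$. The $\tau_m$ are distinct, since $N$ has infinite order. We can therefore choose $k\in\mathbb R^4$ so that the forms $k\cdot\tau_m^{-1}x$ are distinct and $c_1(Ak)\ne0$. Now

$$PU=\lambda^2Q(k)U+e^{i\lambda k\cdot x}\,(-2i\lambda\,Ak\cdot\nabla\psi+P\psi).$$

The first term contributes a real number to $(\Phi PU,\Phi U)$. After division by $\lambda$, the remaining double series converges uniformly for $\lambda\ge1$. Its off-diagonal terms tend to zero by the Riemann–Lebesgue lemma. Thus

$$\lim_{\lambda\to\infty}\lambda^{-1}\operatorname{Im}(\Phi PU,\Phi U)=-\int_{c_1>0}Ak\cdot\nabla(\psi^2)\,dx\ne0,$$

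and $d>0$ by Remark 3. For larger signatures, add diagonal entries $\pm1$ to $A$ and multiply $\Phi U$ by a real bump function of the new variables. We conclude:

**Theorem 3.** *In every signature with at least two positive and two negative eigenvalues, there is a matrix satisfying (C) for which the Dirichlet problem (1) is ill-posed.*

## 5 Illustrative examples

**The quarter-plane.** For $n=2$, Theorems 1 and 2 cover every matrix allowed in (1):

**the problem is ill-posed iff $a_{11}a_{22}>0$ and $\operatorname{sgn}(a_{11})\,a_{12}<-\sqrt{a_{11}a_{22}}$.**

For instance, $u_t=i(u_{xx}+4u_{xy}+u_{yy})$ is well-posed, while $u_t=i(u_{xx}-4u_{xy}+u_{yy})$ is not. On either half-plane $x>0$ or $y>0$, a shear removes the mixed derivative and both equations are well-posed. So the obstruction cannot be detected face by face.

**A family in every dimension.** Let $a_{jj}=1$ and $a_{jl}=\alpha$ for $j\ne l$, with $\alpha\ne1,\,-1/(n-1)$. The eigenvalues are $1+(n-1)\alpha$ and $1-\alpha$, the latter $n-1$ times, so $A$ is definite or Lorentzian. Since $Q(k)=(1-\alpha)|k|^2+\alpha(\sum k_j)^2$,

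**the problem is well-posed iff $\alpha>-1/(n-1)$.**

This includes the whole non-elliptic range $\alpha>1$. For $n\ge3$ and $-1/(n-2)<\alpha<-1/(n-1)$, the problem is ill-posed although every proper principal block of $A$ is positive definite.

**Remark 4. The cases left open.** Among Lorentzian matrices, Theorems 1 and 2 leave undecided only those with a diagonal of both signs for which $A_+$ and $-A_-$ are copositive but not both strictly so. These require $n\ge3$ and a vanishing principal minor. We do not know whether (C) suffices in ultrahyperbolic signatures when the diagonal has one sign. The Neumann problem, solved in [1] for $A=I$, is not treated here.

## References

[1] A. Degasperis, S. V. Manakov, P. M. Santini, *Initial-boundary value problems for linear PDEs: the analyticity approach*, arXiv:nlin/0210058.

[2] A. S. Fokas, *A unified transform method for solving linear and certain nonlinear PDEs*, Proc. R. Soc. Lond. A 453 (1997), 1411–1443.

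[3] B. Pelloni, *Well-posed boundary value problems for linear evolution equations on a finite interval*, Math. Proc. Cambridge Philos. Soc. 136 (2004), 361–382.

[4] D. A. Smith, *Well-posed two-point initial-boundary value problems with arbitrary boundary conditions*, arXiv:1104.5571.

[5] C. Audiard, *Global Strichartz estimates for the Schrödinger equation with non zero boundary conditions and applications*, arXiv:1702.06792.

[6] A. A. Himonas, D. Mantzavinos, *Well-posedness of the nonlinear Schrödinger equation on the half-plane*, arXiv:1810.02395.

[7] A. Batal, A. S. Fokas, T. Özsarı, *Fokas method for linear boundary value problems involving mixed spatial derivatives*, arXiv:2002.01057.

[8] D. Mantzavinos, T. Özsarı, *Low-regularity solutions of the nonlinear Schrödinger equation on the spatial quarter-plane*, arXiv:2403.15350.

[9] A. Vasy, *Essential self-adjointness of the wave operator and the limiting absorption principle on Lorentzian scattering spaces*, arXiv:1712.09650.

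[10] Y. Colin de Verdière, C. Le Bihan, *On essential-selfadjointness of differential operators on closed manifolds*, arXiv:2004.06937.

[11] K. Kreith, *A self-adjoint "simultaneous crossing of the axis"*, Georgian Math. J. 1 (1994), 173–182.

[12] J.-L. Lions, *Une remarque sur les problèmes d'évolution non linéaires dans des domaines non cylindriques*, Rev. Roumaine Math. Pures Appl. 9 (1964), 11–18.

[13] A. Kleinschmidt, M. Koehn, H. Nicolai, *Supersymmetric quantum cosmological billiards*, arXiv:0907.3048.

[14] S. W. Doescher, M. H. Rice, *Infinite square-well potential with a moving wall*, Amer. J. Phys. 37 (1969), 1246–1249.

[15] M. Reed, B. Simon, *Methods of Modern Mathematical Physics II*, Academic Press, 1975.

[16] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
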